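\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\Lb}{\underline L}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[The limiting amplitude principle]{The limiting amplitude principle for the defocusing cubic wave equation in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the undamped defocusing cubic wave equation in $\R^3$, driven for all times by a localised source. For small sources we prove that every finite-energy solution, however large, converges locally to a unique outgoing solution. This solution is periodic or quasi-periodic when the source is, with no condition on the frequencies. Convergence also holds for periodic sources of any size, with zero mean and high frequency, and it fails for some large periodic source. Nevertheless every periodic source, of any size and any period, admits an outgoing solution with the same period. The proofs rest on a scale-invariant a priori bound for the incoming part of the energy.

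\medskip
\noindent\textbf{MSC:} 35L71, 35B40, 35B10, 35B15.
\end{abstract}

\maketitle

\section{Introduction}

We study the forced wave equation
\begin{equation}\label{eq}
\Box u+|u|^2u=f(t,x),\qquad \Box:=\partial_t^2-\Delta,\qquad x\in\R^3,
\end{equation}
for a real or complex function $u$. Throughout, a \emph{source} is a function $f\in L^\infty(\R;L^2(\R^3))$ which vanishes for $|x|>1$, and $\|f\|$ is its norm in this space. Any other bounded support reduces to this one by scaling.

A \emph{solution} on a time interval $I$ is a function $u\in C(I;H^1_{\rm loc})\cap C^1(I;L^2_{\rm loc})$ which satisfies \eqref{eq} in the sense of distributions. We measure solutions by the local energy norms
\[
\|u(t)\|_\ell:=\|u(t)\|_{H^1(B_\ell)}+\|\partial_tu(t)\|_{L^2(B_\ell)},\qquad B_\ell:=\{|x|<\ell\}.
\]
It is classical that data in $(\dot H^1\cap L^4)\times L^2$ generate a unique global solution, which depends continuously on them (the theory goes back to \cite{Jo}). We call these \emph{finite-energy solutions}.

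The source never stops and there is no damping, so the total energy is in general unbounded. A steady regime can be reached only because waves carry energy to infinity. The \emph{limiting amplitude principle} says that this does happen: in every bounded region the solution forgets its initial data and approaches an outgoing wave which oscillates with the source.

To say what outgoing means, set $r=|x|$ and
\begin{equation}\label{e}
Su:=\partial_tu+\partial_ru+\frac ur,\qquad
e[u]:=|Su|^2+|\nabla_{\!\rm ang}u|^2+\tfrac12|u|^4,
\end{equation}
where $|\nabla_{\!\rm ang}u|^2=|\nabla u|^2-|\partial_ru|^2$. The density $e[u]$ ignores the energy which moves radially outwards. A solution on $\R$ is \emph{outgoing} if
\begin{equation}\label{out}
\sup_{t\in\R}\int_{\R^3}e[u](t)\,dx<\infty,\qquad
\lim_{\rho\to\infty}\ \sup_{t\in\R}\int_{|x|\ge\rho}e[u](t)\,dx=0 .
\end{equation}
This is an integral form of the Sommerfeld radiation condition. It allows infinite energy.

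Our main result is the following. Here $\T=\R/2\pi\mathbb Z$.

\begin{theorem}\label{main}
There is an absolute constant $\eps>0$ with the following property. Let $f$ be a source such that either
\begin{itemize}
\item[(a)] $\|f\|\le\eps$, or
\item[(b)] $f(t)=F(\omega t)$, where $F\in C(\T;L^2)$ has zero mean and $\omega$ exceeds a threshold $\omega_0(F)$.
\end{itemize}
Then \eqref{eq} has exactly one outgoing solution $U$, and every finite-energy solution $u$ satisfies
\begin{equation}\label{conv}
\lim_{t\to+\infty}\|u(t)-U(t)\|_\ell=0\qquad\text{for all }\ell>0 .
\end{equation}
If in addition $\int(1+r)\,e[u](0)\,dx<\infty$, then
\begin{equation}\label{rate}
\|u-U\|_{L^4([t-1,t]\times B_\ell)}=O(t^{-1/8}).
\end{equation}
If $f$ is $T$-periodic, so is $U$. In case \emph{(a)}, let $f(t)=F(\omega t)$ with $\omega\in\R^d$ arbitrary and $F\in C(\T^d;L^2(B_1))$ of norm at most $\eps$. Then $(U,\partial_tU)(t)=\mathcal U(\omega t)$ for a continuous map $\mathcal U:\T^d\to H^1_{\rm loc}\times L^2_{\rm loc}$.
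\end{theorem}

No smallness or symmetry is required of the initial data. In case (a) the threshold does not depend on how $f$ varies in time, so arbitrarily low frequencies and Liouville frequency vectors are allowed. We do not claim that the exponent in \eqref{rate} is optimal.

For a monochromatic source $f=e^{-i\omega t}g(x)$, uniqueness and phase invariance force $U=e^{-i\omega t}v(x)$, where
\[
-\Delta v-\omega^2v+|v|^2v=g,\qquad \int_{\R^3}\Big|\partial_rv-i\omega v+\frac vr\Big|^2dx<\infty .
\]
Thus \eqref{conv} takes the classical form $e^{i\omega t}u(t)\to v$, with the nonlinear Helmholtz equation in place of the linear one.

The existence part of Theorem \ref{main} needs no assumption on the source.

\begin{theorem}\label{exist}
For every source $f$, equation \eqref{eq} has an outgoing solution. If $f$ is $T$-periodic, with any $T>0$, there is a $T$-periodic outgoing solution. Moreover $\sup_{t\ge0}\|u(t)\|_\ell<\infty$ for every $\ell$ and every finite-energy or outgoing solution $u$.
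\end{theorem}

The convergence part does need an assumption.

\begin{prop}\label{fail}
There are a smooth, real, time-periodic source and two finite-energy solutions $m$ and $u$ of \eqref{eq}, with $m$ periodic and outgoing, such that $\|u(t)-m(t)\|_1$ does not tend to $0$ as $t\to+\infty$.
\end{prop}

For linear equations the principle goes back to Tikhonov and Samarskii \cite{TS}. It was extended to potentials, obstacles and variable coefficients in \cite{La,Mo1,Ei}; see \cite{AGPP} for recent quantitative results and a survey. These works rely on superposition, which reduces the question to local energy decay or to properties of a resolvent.

Much less is known for nonlinear equations without damping. Attraction caused by radiation has been proved for several autonomous models, mostly with a nonlinearity acting at a point or in a bounded region \cite{Ko}. A limiting amplitude principle for a string coupled to one nonlinear oscillator is studied in \cite{Du}. On the stationary side, small solutions of the cubic Helmholtz equation were constructed in \cite{Gu}. Periodic solutions of forced wave equations have mainly been studied in bounded domains, starting from \cite{Ra}; there the arithmetic of the period matters and nothing is radiated. We know of no earlier proof of the principle for an undamped wave equation in $\R^3$ with a nonlinearity acting in the whole space.

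There are two obstacles. The first is that the cubic power is critical. An outgoing wave decays like $1/r$, so the linearised potential decays like $r^{-2}$, and the zero-frequency response to the cube of the wave is of order $(\log r)/r$. The perturbation series collects such logarithms at every order, and it can diverge for all amplitudes (Remark \ref{div}). For quasi-periodic sources the combination frequencies $\omega\cdot k$ accumulate at this singular frequency. The second obstacle is that the data are large and no conserved quantity controls the solution.

We overcome both by using the sign of the nonlinearity in place of an expansion. A weighted energy inequality shows that at late times the integral of $e[u]$ over $|x|\ge\rho$ is $O(\|f\|^2/\rho)$, whatever the data. For a small source this makes the linearised potential small, in a scale-invariant norm, on every dyadic space-time box. The contributions of the boxes can then be summed by means of the Huygens principle. Our weight is a time-dependent variant of the multipliers of Morawetz \cite{Mo2} and of Dafermos and Rodnianski \cite{DR}. For the unforced defocusing equation, related weighted estimates and the splitting of the energy into inward and outward parts appear in \cite{Ya,Sh}.

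Section \ref{setup} collects notation and linear estimates. In Section \ref{proof} we deduce both theorems from two propositions, which are proved in Sections \ref{sec:apriori} and \ref{sec:memory}. Proposition \ref{fail} is proved in the Appendix.

\section{Set-up}\label{setup}

The letter $C$ denotes constants which depend only on the quantities shown as subscripts. Let
\[
G(t):=\frac{\sin(t\sqrt{-\Delta})}{\sqrt{-\Delta}},\qquad
\Box^{-1}F(t):=\int_{-\infty}^tG(t-s)F(s)\,ds .
\]
By the Huygens principle, $\Box^{-1}F(t,x)$ depends only on the values $F(s,y)$ with $t-s=|x-y|$. In particular $\Box^{-1}F$ is well defined for any locally integrable $F$ whose support is bounded in $x$.

We use three classical inequalities in $\R^3$, see \cite{St1}, \cite{St2} and \cite{GV} respectively. Set $\cH:=\dot H^{1/2}\times\dot H^{-1/2}$. On any time interval starting at $t_1$,
\begin{align}
\|G(t)g\|_{L^4}&\le C|t|^{-1/2}\|g\|_{L^{4/3}},\label{disp}\\
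\|z\|_{L^4_{t,x}}+\|(z,\partial_tz)\|_{L^\infty_t\cH}&\le C\|(z,\partial_tz)(t_1)\|_{\cH}+C\|\Box z\|_{L^{4/3}_{t,x}},\label{str4}\\
\|z\|_{L^8_{t,x}}+\|\nabla_{t,x}z\|_{L^\infty_tL^2_x}&\le C\|\nabla_{t,x}z(t_1)\|_{L^2}+C\|\Box z\|_{L^1_tL^2_x}.\label{str8}
\end{align}

For $\rho\in\{1,2,4,\dots\}$ let $A_1:=B_2$ and $A_\rho:=\{\rho\le|x|<2\rho\}$ if $\rho\ge2$. A \emph{box of size $\rho$} is a set $Q=[\tau-\rho,\tau]\times A_\rho$ with $\tau\in\R$. We set
\[
\tn{g}_q:=\sup_\rho\ \sup_{Q\text{ of size }\rho}\ \rho^{-1/8}\|g\|_{L^q(Q)} .
\]

\begin{lemma}\label{lin}
If $F\in L^{4/3}(\R^{1+3})$ has bounded support, then $\tn{\Box^{-1}F}_4\le C\tn{F}_{4/3}$.
\end{lemma}

\begin{proof}
Assume $\tn F_{4/3}=1$ and fix a box $Q=[\tau-\rho,\tau]\times A_\rho$. Write $F=\sum_\sigma F_\sigma$, where $F_\sigma:=F\mathbf 1_{A_\sigma}$ and $\sigma$ is dyadic. We claim that
\begin{equation}\label{schur}
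\|\Box^{-1}F_\sigma\|_{L^4(Q)}\le C(\rho/\lambda)^{1/4}\sigma^{1/8},\qquad\lambda:=\max\{\rho,\sigma\}.
\end{equation}
The lemma follows, because $\sum_{\sigma\le\rho}\sigma^{1/8}+\sum_{\sigma>\rho}\rho^{1/4}\sigma^{-1/8}\le C\rho^{1/8}$.

If $\rho/4\le\sigma\le4\rho$, only the times $s\in[\tau-11\rho,\tau]$ influence $Q$. The set $[\tau-11\rho,\tau]\times A_\sigma$ is covered by at most $44$ boxes of size $\sigma$, and \eqref{str4} gives \eqref{schur}.

In the remaining cases $3\lambda/4\le|x-y|\le9\lambda/4$ for $x\in A_\rho$ and $y\in A_\sigma$. Fix $t$ and cover $[t-9\lambda/4,\,t-3\lambda/4]$ by consecutive intervals $J_j=[s_j-\sigma,s_j]$, with $s_j\le t-3\lambda/4$. At most $C\lambda/\sigma$ of them are needed. On $A_\rho$ we have
\[
\Box^{-1}F_\sigma(t)=\sum_jg_j,\qquad g_j:=\int_{J_j}G(t-s)F_\sigma(s)\,ds .
\]
By \eqref{disp} and H\"older's inequality in $s$, $\|g_j\|_{L^4}\le C\lambda^{-1/2}\sigma^{1/4}\sigma^{1/8}$. By the Huygens principle $g_j$ is supported in the shell $\big||x|-(t-s_j)\big|\le3\sigma$, and these shells have bounded overlap. Hence
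\[
\|\Box^{-1}F_\sigma(t)\|_{L^4(A_\rho)}\le C(\lambda/\sigma)^{1/4}\lambda^{-1/2}\sigma^{1/4}\sigma^{1/8}=C\lambda^{-1/4}\sigma^{1/8}.
\]
Taking the $L^4$ norm over $t\in[\tau-\rho,\tau]$ gives \eqref{schur}.
\end{proof}

Next we localise to light cones. Given $t_0\in\R$ and $R\ge1$, let
\[
\cC_R:=\{(t,x):\ t_0-R\le t\le t_0,\ |x|\le t-t_0+R\}.
\]
Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[-1/2,\infty)$. For $t\le t_0$ set
\[
\chi_R(t,x):=\chi\Big(\frac{t-t_0-r}R\Big),\qquad \chi_R':=\partial_t\chi_R .
\]
Then $\chi_R$ is supported in $\cC_R$, it equals $1$ on $\cC_{R/2}$, and $0\le\chi_R'\le C/R$. Inside the norms $\tn\cdot_q$, functions containing $\chi_R$ or $\chi_R'$ are extended by zero to $t>t_0$. Since $\nabla\chi_R=-\chi_R'\,x/r$ and $\Box\chi_R=2\chi_R'/r$, we have
\begin{equation}\label{comm}
\Box(\chi_Ru)=\chi_R\Box u+2\chi_R'\,Su\qquad(t<t_0).
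\end{equation}
The point of this cut-off is that the error involves only $Su$, which is small for outgoing waves. Note that $Su\in C_tL^2_{\rm loc}$ for every solution, by Hardy's inequality.

To construct periodic solutions we shall also need the equation
\begin{equation}\label{eqk}
\Box u+\kappa(r)|u|^2u=f,\qquad 0\le\kappa\le1,\quad\kappa\text{ Lipschitz and nonincreasing}.
\end{equation}
We write $e_\kappa[u]$ for the density \eqref{e} with $|u|^4$ replaced by $\kappa|u|^4$.

\begin{lemma}\label{local}
Let $u$ solve \eqref{eqk} on $[t_0-4R,t_0]$. Suppose that $\|f\|\le K$ and that $\|Su(t)\|_{L^2}\le K$ on this interval. Then, uniformly in $\kappa$,
\[
\|u(t_0)\|_R+\|u\|_{L^8(\cC_R)}\le C_{R,K}.
\]
\end{lemma}

\begin{proof}
Write $\zeta=\chi_{4R}$, $\zeta'=\chi_{4R}'$ and $z=\zeta u$. By \eqref{comm},
\[
\Box z+\kappa\zeta|u|^2u=g:=\zeta f+2\zeta'Su ,
\]
and $z$ has zero data at time $t_0-4R$. With the notation $v\cdot w={\rm Re}(v\bar w)$,
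\[
\zeta|u|^2u\cdot\partial_tz=\tfrac14\partial_t(\zeta^2|u|^4)+\tfrac12\zeta\zeta'|u|^4 ,
\]
and the last term is nonnegative. Therefore $E:=\int\big(\frac12|\nabla_{t,x}z|^2+\frac14\kappa\zeta^2|u|^4\big)dx$ satisfies $E'\le\|g\|_{L^2}\sqrt{2E}$, which gives $E\le C_{R,K}$.

Since $z=u$ on $\cC_{2R}$, Sobolev's inequality now bounds $\|u(t_0)\|_R$ and the $L^\infty_tL^6_x$ norm of $u$ on $\cC_{2R}$. Thus $\Box(\chi_{2R}u)$ is bounded in $L^1_tL^2_x$ by \eqref{comm}, and \eqref{str8} gives the $L^8$ bound.
\end{proof}

\begin{rmk}\label{div}
The outgoing solution cannot in general be obtained by expanding in the amplitude. Take $f=\gamma g(x)$ with $g\ge0$ bounded and nonzero. The formal series is $\sum_n(-1)^n\gamma^{2n+1}v_n$, where
\[
v_0=(-\Delta)^{-1}g,\qquad v_n=(-\Delta)^{-1}\sum_{i+j+k=n-1}v_iv_jv_k>0 .
\]
Suppose its radius of convergence were positive at some point. Then, for small $\gamma>0$, $v=\sum_n\gamma^{2n+1}v_n$ would be a positive superharmonic function with $-\Delta v\ge v^3$. Let $\varphi(r)/r$ be its spherical mean. Then $\varphi>0$ and $-\varphi''\ge\varphi^3/r^2$ on $(0,\infty)$. Hence $\varphi$ is nondecreasing and $\varphi'\ge\varphi^3/r$, so $\varphi$ blows up at a finite $r$, a contradiction.
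\end{rmk}

\section{Proof of the theorems}\label{proof}

We divide the argument into four steps.

\subsection*{Step 1: the a priori bound}
The following estimate is proved in Section \ref{sec:apriori}. It holds for sources and data of any size.

\begin{prop}\label{apriori}
Let $u$ solve \eqref{eqk} on $[t_1,t_0]$. Then for all $\rho\ge0$
\begin{equation}\label{ap}
\int_{|x|\ge\rho}e_\kappa[u](t_0)\,dx\le\frac{512\,\|f\|^2}{8+\rho}
+64\int_{\R^3}\min\Big\{1,\frac{1+r}{t_0-t_1}\Big\}^2e_\kappa[u](t_1)\,dx .
\end{equation}
\end{prop}

If $u$ is an outgoing solution of \eqref{eq}, the last term tends to $0$ as $t_1\to-\infty$, by \eqref{out}. Hence
\begin{equation}\label{ap-out}
\int_{|x|\ge\rho}e[u](t)\,dx\le\frac{512\,\|f\|^2}{8+\rho}\qquad(t\in\R,\ \rho\ge0).
\end{equation}
Conversely, \eqref{ap-out} implies \eqref{out}. If $u$ is a finite-energy solution, then $e[u](t_1)\in L^1$ by Hardy's inequality, and dominated convergence gives
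\begin{equation}\label{ap-fin}
\int_{|x|\ge\rho}e[u](t)\,dx\le\frac{512\,\|f\|^2}{8+\rho}+o(1)\qquad(t\to+\infty),
\end{equation}
uniformly in $\rho$. The error is $O(1/t)$ when $\int(1+r)e[u](0)\,dx<\infty$. In \eqref{ap-fin} only the values of $f$ after $t_1$ matter, and $t_1$ is arbitrary.

Together with Lemma \ref{local}, these two bounds prove the last assertion of Theorem \ref{exist}.

\subsection*{Step 2: existence}
Suppose first that $f$ is $T$-periodic. For $n\ge1$ choose $\kappa_n$ as in \eqref{eqk}, with $\kappa_n=1$ for $r\le n$ and $\kappa_n=0$ for $r\ge2n$. Let $Y_n$ be the space of $T$-periodic functions on $\R\times B_{2n}$, with the $L^6$ norm over one period. Define
\[
\mathcal Tv:=\Box^{-1}\big(f-\kappa_n|v|^2v\big)\big|_{\R\times B_{2n}} .
\]
On $[0,T]\times B_{2n}$ only the times in $[-4n,T]$ contribute. By \eqref{str8}, $\mathcal T$ is continuous and sends bounded sets of $Y_n$ to bounded sets of $H^1\cap L^8$ on $[0,T]\times B_{2n}$. By Rellich's theorem and interpolation, $\mathcal T:Y_n\to Y_n$ is compact.

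Let $v=\lambda\mathcal Tv$ with $0\le\lambda\le1$, and put $F:=\lambda(f-\kappa_n|v|^2v)$. Then $u:=\Box^{-1}F$ extends $v$ and is a $T$-periodic solution of
\[
\Box u+\lambda\kappa_n|u|^2u=\lambda f .
\]
In particular $F\in L^\infty_tL^2_x$, by Sobolev's inequality.

We check that $e_{\lambda\kappa_n}[u](0)$ is integrable. The function $z_j:=\Box^{-1}(F\mathbf 1_{t>-j})$ has zero data at time $-j$. Proposition \ref{apriori} with $\kappa=0$, applied after a dilation which maps $B_{2n}$ to $B_1$, bounds $\int e_0[z_j](0)\,dx$ uniformly in $j$. On any bounded set $z_j=u$ for large $j$, so $e_0[u](0)\in L^1$. The quartic term is integrable because it has compact support.

We may therefore apply \eqref{ap} with $t_1=-kT$ and let $k\to\infty$. By periodicity and dominated convergence,
\begin{equation}\label{ap-n}
\int_{|x|\ge\rho}e_{\lambda\kappa_n}[u](t)\,dx\le\frac{512\,\|f\|^2}{8+\rho}\qquad(t\in\R,\ \rho\ge0).
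\end{equation}
By Lemma \ref{local}, $\sup_t\|u(t)\|_\ell$ is bounded in terms of $\ell$ and $\|f\|$ alone. So $v$ is bounded in $Y_n$, uniformly in $\lambda$. The Leray--Schauder theorem \cite[Theorem 11.3]{GT} states that a continuous compact map with such a bound has a fixed point. We obtain a $T$-periodic solution $u_n$ of \eqref{eqk} with $\kappa=\kappa_n$, which satisfies \eqref{ap-n} with $\lambda=1$.

The pairs $(u_n,\partial_tu_n)$ are bounded in $L^\infty_t(H^1_{\rm loc}\times L^2_{\rm loc})$, and $\partial_t^2u_n$ is bounded in $L^\infty_tH^{-1}_{\rm loc}$. By the Arzel\`a--Ascoli theorem a subsequence converges to some $U$ in $L^4_{\rm loc}$, locally uniformly in time. Moreover $(u_n,\partial_tu_n)(t)$ converges weakly in $H^1_{\rm loc}\times L^2_{\rm loc}$ for every $t$.

The limit is $T$-periodic and satisfies \eqref{eq} in distributions. For $\zeta\in C_c^\infty(\R^3)$ we have $\Box(\zeta U)\in L^\infty_tL^2_x$, so the linear theory gives $U\in C_tH^1_{\rm loc}\cap C^1_tL^2_{\rm loc}$. By weak lower semicontinuity $U$ satisfies \eqref{ap-out}, and so it is outgoing.

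For a general source, let $u_n$ be the solution of \eqref{eq} with source $f\mathbf 1_{t>-n}$ which vanishes for $t\le-n$. It satisfies \eqref{ap-out} by Proposition \ref{apriori}, and we pass to the limit in the same way. This proves Theorem \ref{exist}.

\subsection*{Step 3: loss of memory}
Let $\eta\in(0,1)$ and $R\ge1$. We say that a solution $u$ is \emph{$R$-small at $t_0$} if
\begin{equation}\label{small}
\int_{|x|\ge\rho}e[u](t)\,dx\le\frac{\eta^2}{1+\rho}\qquad\text{for }t_0-4R\le t\le t_0,\quad0\le\rho\le R .
\end{equation}
The next result is proved in Section \ref{sec:memory}.

\begin{prop}\label{memory}
There is an absolute constant $\eta\in(0,1)$ with the following property. Let $u,\tilde u$ solve \eqref{eq} with sources $f,\tilde f$ of norm at most $K$. Suppose that both are $R$-small at $t_0$, and set $w:=u-\tilde u$. Then
\begin{equation}\label{mem4}
\tn{\chi_Rw}_4\le C\big(\|f-\tilde f\|+R^{-1/8}\big).
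\end{equation}
If $R\ge4(\ell+1)$, then also
\begin{equation}\label{memE}
\|w(t_0)\|_\ell\le C_\ell R^{-1/2}+C_{R,K}\big(\|f-\tilde f\|+\|w\|_{L^4(\cC_R)}\big).
\end{equation}
\end{prop}

Let $R\ge4(\ell+1)$ and $R'\ge2R$, and suppose that both solutions are $R'$-small at $t_0$. Then they are also $R$-small. On $\cC_R$ we have $\chi_{R'}=1$, and $\cC_R$ is covered by $C_R$ boxes of size at most $R$. So \eqref{mem4} at scale $R'$ and \eqref{memE} at scale $R$ give
\begin{equation}\label{mem}
\|w(t_0)\|_\ell\le C_\ell R^{-1/2}+C_{R,K}\big(\|f-\tilde f\|+(R')^{-1/8}\big).
\end{equation}

We now fix $\eps$ by $512\,\eps^2=\eta^2/32$. We claim that in both cases of Theorem \ref{main} the following holds for every $R\ge1$:
\begin{itemize}
\item[$(*)$] each outgoing solution is $R$-small at every $t_0$, and each finite-energy solution is $R$-small at all sufficiently large $t_0$.
\end{itemize}
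In case (a) this follows at once from \eqref{ap-out} and \eqref{ap-fin}.

In case (b), choose a smooth function $F_1$ on $\T\times\R^3$, supported in $|x|<1$ and with zero mean in $\theta\in\T$, such that $\sup_\theta\|F(\theta)-F_1(\theta)\|_{L^2}\le\eps/2$. Let $F_2$ be the zero-mean periodic solution of $\partial_\theta^2F_2=F_1$. For $\omega\ge1$ put
\[
y(t,x):=\omega^{-2}F_2(\omega t,x),\qquad z:=u-y .
\]
Then $z$ solves \eqref{eq} with the source
\[
g:=(F-F_1)(\omega t)+\Delta y+|z|^2z-|u|^2u .
\]
This source vanishes for $|x|>1$ and satisfies
\[
\|g(t)\|_{L^2}\le\eps/2+C_F\,\omega^{-2}\big(1+\|u(t)\|_{L^4}^2\big).
\]
By \eqref{ap-out} and \eqref{ap-fin}, $\|u(t)\|_{L^4}^4\le128\|f\|^2+1$. This holds for all $t$ if $u$ is outgoing, and for large $t$ if $u$ has finite energy. The bound does not depend on $\omega$, so $\|g(t)\|_{L^2}\le\eps$ at those times, provided $\omega\ge\omega_0(F)$.

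The function $z$ is outgoing, or of finite energy, whenever $u$ is. Hence it satisfies \eqref{ap-out} or \eqref{ap-fin} with $\eps$ in place of $\|f\|$. Finally $e[u]\le8e[z]+8e[y]$, where $e[y]\le C_F\,\omega^{-2}$ is supported in $B_1$. After increasing $\omega_0(F)$ we obtain $(*)$.

\subsection*{Step 4: conclusion}
An outgoing solution $U$ exists by Step 2. If $\tilde U$ is another one, $(*)$ allows us to apply \eqref{mem} to $U-\tilde U$ for all $t_0$, $R$ and $R'$. Letting $R'\to\infty$ and then $R\to\infty$ gives $U=\tilde U$.

If $u$ is a finite-energy solution, $(*)$ and \eqref{mem} give
\[
\limsup_{t\to+\infty}\|u(t)-U(t)\|_\ell\le C_\ell R^{-1/2}+C_{R,K}(R')^{-1/8},
\]
and the same two limits prove \eqref{conv}.

Under the weighted assumption the error in \eqref{ap-fin} is $O(1/t)$. The same is true for $z$ in case (b), because the weighted integral stays finite at all later times. Indeed, by finite speed of propagation and Step 1 it suffices to bound $\int_{|x|\ge\rho}e[u](t)\,dx$ by $\int_{|x|\ge\rho-t}e[u](0)\,dx$ for $\rho>t+1$, and then to integrate in $\rho$; this bound is \eqref{ext} below. Consequently there is $c>0$, depending on $u$, such that $u$ is $ct$-small at $t$ for all large $t$. Then \eqref{mem4} with $R=ct$ gives \eqref{rate}.

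If $f$ is $T$-periodic, $U(\cdot+T)$ is an outgoing solution, so it equals $U$. In the quasi-periodic case let $U_\theta$ be the outgoing solution with source $F(\theta+\omega t)$, and set $\mathcal U(\theta):=(U_\theta,\partial_tU_\theta)(0)$. By uniqueness $U_0(t+\cdot)=U_{\omega t}$, that is $(U,\partial_tU)(t)=\mathcal U(\omega t)$. Letting $R'\to\infty$ in \eqref{mem} yields
\[
\|U_\theta(0)-U_{\theta'}(0)\|_\ell\le C_\ell R^{-1/2}+C_R\sup_{\phi\in\T^d}\|F(\theta+\phi)-F(\theta'+\phi)\|_{L^2}
\]
for every large $R$. Hence $\mathcal U$ is continuous, and Theorem \ref{main} is proved.\qed

\section{Proof of Proposition \ref{apriori}}\label{sec:apriori}

Set $L:=\partial_t+\partial_r$ and $\Lb:=\partial_t-\partial_r$. We first establish an inequality for a general weight.

\begin{lemma}\label{weight}
Let $a(t,r)\ge0$ be bounded and Lipschitz on $[t_1,t_0]\times[0,\infty)$, with
\begin{equation}\label{signs}
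\Lb a\le0,\qquad L(a/r^2)\le0\qquad\text{almost everywhere}.
\end{equation}
Then every solution of \eqref{eqk} on $[t_1,t_0]$ satisfies
\[
\int a\,e_\kappa[u]\,dx\,\Big|_{t=t_0}\le\int a\,e_\kappa[u]\,dx\,\Big|_{t=t_1}
+\int_{t_1}^{t_0}\!\!\int_{B_1}\big((\Lb a)|Su|^2+2a\,f\cdot Su\big)\,dx\,dt .
\]
\end{lemma}

\begin{proof}
Let $c$ be a smooth nonincreasing function with $c=1$ on $(-\infty,1]$ and $c=0$ on $[2,\infty)$. Multiplication by $c((t+r)/n)$ preserves \eqref{signs}. By monotone convergence we may thus assume that $a$ vanishes for large $r$.

Let $u$ first be any smooth function, and put $\Phi:=ru$. Then
\[
L\Phi=r\,Su,\qquad r\,\Box u=\Lb L\Phi-r^{-2}\Delta_{\mathbb S^2}\Phi .
\]
Set $P:=\int_{\mathbb S^2}|L\Phi|^2d\sigma$ and $N:=\int_{\mathbb S^2}|\nabla_{\mathbb S^2}\Phi|^2d\sigma$. We multiply the second identity by $2aL\Phi$ and integrate over the sphere. This gives
\[
\Lb(aP)+L\Big(\frac{aN}{r^2}\Big)=(\Lb a)P+L\Big(\frac a{r^2}\Big)N+2ar^2\int_{\mathbb S^2}\Box u\cdot Su\,d\sigma .
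\]
Now integrate in $r$ and $t$. At $r=0$ we have $N/r^2=0$, so the only boundary term there is $aP\ge0$, and it appears on the left. Dropping it and using \eqref{signs}, we get
\begin{equation}\label{linineq}
\Big[\int a\big(|Su|^2+|\nabla_{\!\rm ang}u|^2\big)dx\Big]_{t_1}^{t_0}
\le\int_{t_1}^{t_0}\!\!\int\big((\Lb a)|Su|^2+2a\,\Box u\cdot Su\big)\,dx\,dt .
\end{equation}
By Hardy's inequality, both sides are continuous under convergence of $u$ in $C_tH^1_{\rm loc}\cap C^1_tL^2_{\rm loc}$ and of $\Box u$ in $L^1_tL^2_{\rm loc}$. A solution of \eqref{eqk} is such a limit of smooth functions near the support of $a$: cut it off in space, and smooth the data and the right-hand side of the resulting linear equation. So \eqref{linineq} holds for solutions.

We substitute $\Box u=f-\kappa|u|^2u$. Since $L(a\kappa/r^2)\le0$,
\[
-2a\kappa\,r^2|u|^2u\cdot Su=-\frac{a\kappa}{2r^2}\,L|\Phi|^4\le-L\Big(\frac{a\kappa}{2}\,r^2|u|^4\Big).
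\]
We integrate this against $dt\,dr\,d\sigma$. That is legitimate because $|u|^4\in W^{1,1}_{\rm loc}\cap C_tL^1_{\rm loc}$. There is no contribution from $r=0$, because $|u|^4/r\le|u|^6+|u|^2/r^2$ is locally integrable. The right-hand side gives $-\big[\int\frac12a\kappa|u|^4dx\big]_{t_1}^{t_0}$. Inserting this in \eqref{linineq}, and dropping the nonpositive term $(\Lb a)|Su|^2$ outside $B_1$, we obtain the lemma.
\end{proof}

We record the exterior bound used in Step 4. For a finite-energy solution of \eqref{eq}, $t>0$ and $\rho>t+1$,
\begin{equation}\label{ext}
\int_{|x|\ge\rho}e[u](t)\,dx\le C_t\int_{\R^3}\min\Big\{1,\frac{1+r}{\rho}\Big\}^2e[u](0)\,dx+\frac{C_t\|f\|^2}{\rho^2}.
\end{equation}
This is the precise form in which the tail at time $t$ is controlled by the tail at time $0$: the sharp cut-off at radius $\rho-t$ is replaced by a quadratic weight. It suffices for Step 4, since the right-hand side has integral at most $C_t\int(1+r)e[u](0)\,dx+C_t\|f\|^2$ over $\rho\ge1$. We prove \eqref{ext} together with \eqref{ap}.

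\begin{proof}[Proof of Proposition \ref{apriori} and of \eqref{ext}]
Set $D:=8+\rho+t_0-t+r$ and
\[
a(t,r):=\min\Big\{1,\frac{2(1+r)}D\Big\}^2 .
\]
Conditions \eqref{signs} are obvious where $a=1$. Where $2(1+r)<D$ we use $LD=0$ and $\Lb D=-2$, and find
\[
L\Big(\frac a{r^2}\Big)=\frac4{D^2}\,\partial_r\Big(1+\frac1r\Big)^2<0,\qquad
\frac{\Lb a}a=\frac4D-\frac2{1+r}<0 .
\]
For $r\le1$ we have $2(1+r)\le4$ and $D\ge8$. Hence $\Lb a\le-a/2$ and $a\le16(8+\rho+t_0-t)^{-2}$ there. It follows that on $B_1$
\[
(\Lb a)|Su|^2+2a\,f\cdot Su\le2a|f|^2\le\frac{32\,|f|^2}{(8+\rho+t_0-t)^2}.
\]
At $t=t_0$ and for $r\ge\rho$ we have $D\le8+2r$, so $a\ge1/16$. Lemma \ref{weight} therefore gives
\begin{equation}\label{ap-gen}
\int_{|x|\ge\rho}e_\kappa[u](t_0)\,dx\le16\int a\,e_\kappa[u]\,dx\,\Big|_{t=t_1}+512\,\|f\|^2\int_0^{t_0-t_1}\frac{ds}{(8+\rho+s)^2}.
\end{equation}
At $t=t_1$ we have $D\ge t_0-t_1$, so $a\le4\min\{1,(1+r)/(t_0-t_1)\}^2$. The last integral is at most $1/(8+\rho)$. This proves \eqref{ap}.

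For \eqref{ext} take $t_1=0$ and $t_0=t$ in \eqref{ap-gen}. Use instead that $D\ge\rho$, and that the last integral is at most $t/\rho^2$.
\end{proof}

\section{Proof of Proposition \ref{memory}}\label{sec:memory}

The function $\chi_Rw$ has zero data at time $t_0-R$. By \eqref{comm}, for $t\le t_0$,
\begin{equation}\label{duh}
\chi_Rw=\Box^{-1}(F_0+F_1+F_2),
\end{equation}
where
\[
F_0:=\chi_R(f-\tilde f),\qquad F_1:=-\chi_R\big(|u|^2u-|\tilde u|^2\tilde u\big),\qquad F_2:=2\chi_R'\,Sw .
\]
All three are supported in $\cC_R$. Moreover
\[
|F_1|\le W\,|\chi_Rw|,\qquad W:=\tfrac32\big(|u|^2+|\tilde u|^2\big)\mathbf 1_{\cC_R}.
\]

\begin{proof}[Proof of \eqref{mem4}]
Let $Q$ be a box of size $\rho$ which meets $\cC_R$. Then $\rho\le R$. We integrate \eqref{small} over a time interval of length at most $\rho$; for $\rho=1$ we use \eqref{small} with radius $0$. This gives
\[
\iint_{Q\cap\cC_R}e[u]\le\eta^2,\qquad\iint_{Q\cap\cC_R}e[\tilde u]\le\eta^2 .
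\]
Hence, whatever the size of $Q$,
\[
\|W\|_{L^2(Q)}\le5\eta,\qquad\|Sw\|_{L^2(Q\cap\cC_R)}\le2\eta .
\]
By H\"older's inequality, $\tn{F_1}_{4/3}\le5\eta\,\tn{\chi_Rw}_4$. Since $|Q|^{1/4}\le C\rho$, we also have
\[
\rho^{-1/8}\|F_2\|_{L^{4/3}(Q)}\le C\rho^{7/8}R^{-1}\le CR^{-1/8}.
\]
Finally $F_0$ is supported in boxes of size $1$, so $\tn{F_0}_{4/3}\le C\|f-\tilde f\|$. Lemma \ref{lin} and \eqref{duh} now give
\[
\tn{\chi_Rw}_4\le C\eta\,\tn{\chi_Rw}_4+C\|f-\tilde f\|+CR^{-1/8}.
\]
The left-hand side is finite, because $w\in L^4(\cC_R)$. Choosing $\eta$ with $C\eta\le1/2$ proves \eqref{mem4}.
\end{proof}

\begin{proof}[Proof of \eqref{memE}]
Let $t_0-1\le t\le t_0$ and $|x|\le\ell$. Since $R\ge4(\ell+1)$, we have $\chi_R(t,x)=1$. Suppose that a point $(s,y)$ in the support of $F_2$ influences $(t,x)$, that is $t-s=|x-y|$. Then
\[
s+|y|\ge t-|x|\ge t_0-1-\ell,\qquad s-|y|\le t_0-R/2 ,
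\]
and so $|y|\ge R/8$. On $[t_0-1,t_0]\times B_\ell$ we may thus replace $F_2$ by $F_2\mathbf 1_{|y|\ge R/8}$ in \eqref{duh}. By \eqref{small} with $\rho=R/8$,
\[
\|F_2\mathbf 1_{|y|\ge R/8}\|_{L^1_tL^2_x}\le R\cdot\frac CR\cdot R^{-1/2}=CR^{-1/2}.
\]
For the other two terms we have $\|F_0\|_{L^1_tL^2_x}\le R\|f-\tilde f\|$ and
\[
\|F_1\|_{L^1_tL^2_x}\le CR^{1/2}\big(\|u\|_{L^8(\cC_R)}^2+\|\tilde u\|_{L^8(\cC_R)}^2\big)\|w\|_{L^4(\cC_R)}\le C_{R,K}\|w\|_{L^4(\cC_R)},
\]
by Lemma \ref{local}. The energy estimate in \eqref{str8} and Sobolev's inequality give \eqref{memE}.
\end{proof}

\appendix
\section{Proof of Proposition \ref{fail}}

We use the parametric resonance found by Colombini, Petkov and Rauch \cite{CPR}. They construct a smooth potential $q(t,x)\ge0$, $T$-periodic in $t$ and compactly supported in $x\in\R^3$, such that the period map of $\Box+q$ on $\dot H^1\times L^2$ has an eigenvalue of modulus larger than $1$. Petkov and Tzvetkov \cite{PT} used this potential to obtain nonlinear instability. Instability alone does not exclude eventual convergence, so we need a further argument. By scaling we may assume that $q$ is supported in $|x|<1$.

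\subsection*{The source}
Let $y$ be the solution of $\Box y+qy=0$ generated by the eigenvector. It tends to zero exponentially in the energy norm as $t\to-\infty$, so $y=-\Box^{-1}(qy)$. By \eqref{str4} its data lie in $\cH$. Thus the period map has the same eigenvalue on $\cH$.

For any bounded potential supported in $B_1$, the period map on $\cH$ differs from the free unitary one by a compact operator. This follows from Duhamel's formula, since multiplication by the potential is compact from $\dot H^{1/2}$ to $\dot H^{-1/2}$. The spectrum outside the closed unit disc therefore consists of isolated eigenvalues. By \eqref{str4}, the period map is also a locally Lipschitz function of the potential in $L^2([0,T]\times\R^3)$.

Choose a real $\zeta\in C_c^\infty(B_1)$ equal to $1$ on the spatial support of $q$. For $\nu>0$ put
\[
m:=\zeta\sqrt{(q+\nu)/3},\qquad f:=\Box m+m^3 .
\]
Then $m$ is a smooth, periodic, compactly supported solution of \eqref{eq}, and $3m^2=q+\nu\zeta^2$. We fix $\nu$ so small that the period map $\cM$ of $\Box+3m^2$ still has spectrum outside the closed unit disc.

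From now on all functions are real. Choose $\mu>1$ such that $\cM$ has no spectrum on the circle of radius $\mu$ and some spectrum outside it. This gives an invariant splitting $\cH=\cH_+\oplus\cH_-$ with $\cH_+\ne0$. For suitable equivalent norms and some $\mu_-<\mu<\mu_+$,
\[
\|\cM h_+\|\ge\mu_+\|h_+\|,\qquad\|\cM h_-\|\le\mu_-\|h_-\|\qquad(h_\pm\in\cH_\pm).
\]
Consequently every operator close enough to $\cM$ maps the open cone $\Gamma:=\{\|h_-\|<\|h_+\|\}$ into itself, and multiplies $\|h_+\|$ there by at least $\mu$.

\subsection*{The contradiction}
A function $u=m+w$ solves \eqref{eq} exactly when
\begin{equation}\label{w}
\Box w+w^3=-3m^2w-3mw^2 .
\end{equation}
Let $X:=H^1\times(L^2\cap\dot H^{-1/2})$. This Banach space is dense in $\cH$, and its elements have finite energy. By well-posedness in both time directions and \eqref{str4}, the flow of \eqref{w} between any two times is a homeomorphism of $X$.

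Suppose that $\|w(t)\|_1\to0$ for all data in $X$, and fix $\delta\in(0,1)$. The sets
\[
X_n:=\{\text{data at time }0\text{ such that }\|w(t)\|_1\le\delta\text{ for all }t\ge n\}
\]
are closed and cover $X$. By Baire's theorem some $X_n$ contains a nonempty open set. For data in this set, the right-hand side of \eqref{w} is supported in $B_1$ and has $L^2$ norm at most $C_m\delta$ for $t\ge n$. We can therefore apply Proposition \ref{apriori} to $w$, with $t_1=n$.

The last term of \eqref{ap} is continuous in the data and decreases to $0$ as $t_0\to\infty$. After shrinking the open set, it is at most $\delta^2$ for all $t_0\ge kT$, for some integer $k$. Flowing to time $kT$, we obtain a nonempty open set $O\subset X$ of data at that time whose solutions satisfy
\begin{equation}\label{L4}
\|w(t)\|_{L^4}^4\le C_m\delta^2\qquad\text{for all }t\ge kT .
\end{equation}

Since $X$ is dense in $\cH$ and $\Gamma$ is an open cone, $O$ contains two points whose difference lies in $\Gamma$. Let $w,\tilde w$ be the corresponding solutions. Their difference $h$ solves
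\[
\Box h+(3m^2+V)h=0,\qquad V:=3m(w+\tilde w)+w^2+w\tilde w+\tilde w^2 .
\]
By \eqref{L4}, $\|V(t)\|_{L^2}\le C_m\delta^{1/2}$ for $t\ge kT$. If $\delta$ is small, the evolution operator of this equation over each subsequent period is close enough to $\cM$. So $\|(h,\partial_th)(jT)\|_\cH$ grows exponentially in $j$.

On the other hand, \eqref{w} and \eqref{L4} show that $\Box h$ is bounded in $L^\infty_tL^{4/3}_x$. By \eqref{str4}, $\|(h,\partial_th)(t)\|_\cH$ grows at most linearly. This contradiction shows that $\|w(t)\|_1\not\to0$ for some data in $X$.\qed

\end{document}
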